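\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\rmT}{\mathrm{T}}
\newcommand{\Ell}[1]{\mathrm{L}^{#1}}
\newcommand{\Be}{\mathrm{B}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\car}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Transference for Semigroups by Telescoping]{Transference for Semigroups by Telescoping}
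\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of Haase's transference principle for operator
semigroups, with its logarithmic factor. The proof uses the semigroup law,
H\"older's inequality and a telescoping sum. It covers discrete and continuous
time at once, on every Banach space and for every exponent $p$, and it gives the
constant $3/2$. Peller's Besov class estimate and its continuous and
$\Ell{p}$-analogues follow with explicit constants. Their $\gamma$-versions
are obtained using only finite Gaussian sums.
\end{abstract}

\maketitle

\section{Introduction and Summary}\label{s.intro}

The aim of this note is a short proof of the transference principle for
semigroups due to Haase \cite{Haa11}. The whole proof is contained in
Section~\ref{s.tp}. The two later sections recover the Besov class estimates
for which the principle was designed.

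\medskip

A transference principle compares an operator
\[ \rmT_\mu x = \int T(s)x\, \mu(\ud s) \qquad (x\in X), \]
built from a representation $T$ on a Banach space $X$, with the convolution
$L_\mu F=\mu\ast F$ on $X$-valued $\Ell{p}$-functions. For bounded groups the
idea of testing $L_\mu$ on a truncated orbit goes back to Calder\'on
\cite{Cal68} and Coifman and Weiss \cite{CW76}. Haase discovered that one can do
without inverses if $\mu$ is supported in an interval $[a,b]$ with $a>0$. His
result \cite[Theorems 4.1 and 4.6]{Haa11} is the inequality
\begin{equation}\label{e.haase}
 \norm{\rmT_\mu} \le c_p\,\bigl(1+\log(b/a)\bigr)\,
 \sup_{0\le s\le b}\norm{T(s)}^2\; \norm{L_\mu}_{\Lin(\Ell{p}(G;X))}
 \qquad (1<p<\infty),
\end{equation}
valid for $C_0$-semigroups ($G=\R$) and for the powers of a bounded operator
($G=\Z$). He derived from it Peller's estimate \cite{Pel82} for Hilbert space
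operators with polynomially growing powers, and several extensions of that
estimate.

\medskip

The difficulty in \eqref{e.haase} is the logarithm; a power of $b/a$ is easy
to get \cite[Remark 4.9]{Haa11}. We know of the following ways to reach it.

The proof in \cite{Haa11} factorizes $\rmT_\mu$ through $L_\mu$ by means of two
weights with $\varphi\ast\psi=1$ on $[a,b]$, and then minimizes
$\norm{\varphi}_{p'}\norm{\psi}_p$. Good weights, found with Hyt\"onen, come
from Laplace transforms, fractional powers of $1-e^{-z}$ and the asymptotics of
binomial coefficients. A second construction is needed for $\Z$
\cite[Lemmas A.1 and A.2]{Haa11}. Haase and Rozendaal \cite{HR13} use the same
scheme for an exponentially weighted estimate.

Another route, indicated in \cite[Remarks 5.6]{Haa11} after Vitse
\cite{Vit05}, is to cut $\mu$ into dyadic pieces and apply the easy estimate to
each. One must then bound the convolution norms of the pieces by that of $\mu$.
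This takes Fourier inversion, $\Ell{1}$-bounds for kernels of Fej\'er type and
the invariance of convolution norms under modulation.

On Hilbert spaces there are further proofs. Batty, Gomilko and Tomilov
\cite{BGT21} combine their Besov calculus with Bernstein's inequality. In
discrete time, Hartz \cite[Proposition 2.5, Remarks 2.6 and 2.7]{Har23} combines
the factorization $\mathrm{H}^1=\mathrm{H}^2\cdot\mathrm{H}^2$ with a dyadic sum
of kernels of Fej\'er type. Together with Haase's easy estimate, this last
argument is the closest to ours; see Remarks~\ref{r.tp}.

\medskip

Here we construct no weights, leave $\mu$ undecomposed and use no Fourier
analysis. We look instead at the \emph{tail}
\[ g(t) = \int_{(t,\infty)} T(s)x\,\mu(\ud s), \]
which equals $\rmT_\mu x$ before time $a$ and vanishes from time $b$ on.
Testing $L_\mu$ on an orbit of length $r$ shows that the mean of $g$ over
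$[0,r)$ changes by a bounded amount when $r$ is doubled. It takes
$\lceil\log_2(b/a)\rceil$ doublings to get from $a$ to $b$, and this proves
\eqref{e.haase} with $c_p=3/2$ (Theorem~\ref{t.tp}).

In Section~\ref{s.pel} we deduce Peller's theorem and its analogues by the same
summation as in \cite{Haa11}. In Section~\ref{s.gamma} we treat
$\gamma$-bounded semigroups, without the $\gamma$-radonifying operators and the
Kalton--Weis multiplier theorem used there.

\bigskip

\noindent
\emph{Terminology.}\\
Throughout, $G$ is $\R$ or $\Z$, and $S:=\{s\in G : s\ge0\}$. Intervals are
taken in $G$, and $\ud t$ is Lebesgue or counting measure. In both cases
$[0,r)$ and $[-r,0)$ have measure $r$ for $r\in S$. A \emph{semigroup} on a
complex Banach space $X\neq\{0\}$ is a strongly continuous map
$T:S\to\Lin(X)$ such that $T(0)$ is the identity and $T(s+t)=T(s)T(t)$.
\emph{Measures} are finite complex Borel measures on $S$. We write
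\[ (L_\mu F)(t)=(\mu\ast F)(t)=\int_S F(t-s)\,\mu(\ud s), \]
and $\norm{L_\mu}_{p,X}$ is the norm of this operator on $\Ell{p}(G;X)$. The
exponent conjugate to $p$ is $p'$.

For the applications we put $\widehat\mu(z):=\sum_{k\ge0}\mu(k)z^k$ on the unit
disc $\D$ if $G=\Z$, and $\widehat\mu(z):=\int_S e^{-zs}\mu(\ud s)$ on the
right half plane $\C_+$ if $G=\R$. If $X$ is a Hilbert space, Plancherel's
theorem and the maximum principle give
\begin{equation}\label{e.planch}
 \norm{L_\mu}_{2,X}=\norm{\widehat\mu}_\infty .
\end{equation}
Results of \cite{Haa11} and \cite{Har23} are numbered as in the arXiv versions.

\section{The Transference Principle for Discrete and Continuous Semigroups}
\label{s.tp}

\begin{thm}\label{t.tp}
Suppose that
\begin{enumerate}[\upshape 1)]
\item $T$ is a semigroup on a Banach space $X$, and $1\le p\le\infty$;
\item $a,b\in S$ satisfy $0<a\le b$, and $M(b):=\sup_{s\in[0,b]}\norm{T(s)}$;
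\item $\mu$ is a measure with $\supp\mu\subset[a,b]$.
\end{enumerate}
Then, with $n:=\lceil\log_2(b/a)\rceil$,
\[ \norm{\rmT_\mu}\le\Bigl(1+\frac n2\Bigr)\,M(b)^2\,\norm{L_\mu}_{p,X}. \]
In particular, \eqref{e.haase} holds with $c_p=3/2$.
\end{thm}

\begin{proof}
Fix a unit vector $x\in X$. For $t,r\in S$ with $r>0$ let
\[ g(t):=\int_{(t,\infty)}T(s)x\,\mu(\ud s),\qquad
   m(r):=\frac1r\int_{[0,r)}g(t)\,\ud t . \]
Define $F_r(u):=T(-u)x$ for $-\min(r,b)\le u<0$, and $F_r(u):=0$ elsewhere.
Then $\norm{F_r}_p\le M(b)\,r^{1/p}$. Since $s-t\le b$ for $s\in\supp\mu$, the
semigroup law gives
\begin{equation}\label{e.id}
 T(t)(\mu\ast F_r)(t)=\int_{(t,t+r]}T(t)T(s-t)x\,\mu(\ud s)=g(t)-g(t+r).
\end{equation}
This vanishes for $t\ge b$, so its norm is at most
$M(b)\norm{(\mu\ast F_r)(t)}$ for every $t\in S$. Splitting $[0,2r)$ into
halves, we have
\begin{equation}\label{e.diff}
 m(r)-m(2r)=\frac1{2r}\int_{[0,r)}\bigl(g(t)-g(t+r)\bigr)\,\ud t .
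\end{equation}
Hence, by H\"older's inequality,
\begin{equation}\label{e.double}
 \norm{m(r)-m(2r)}\le\frac{M(b)}{2r}\,r^{1/p'}\norm{\mu\ast F_r}_p
 \le\frac12\,M(b)^2\norm{L_\mu}_{p,X}.
\end{equation}

Now put $d_k:=m(2^ka)-m(2^{k+1}a)$. As $g=\rmT_\mu x$ on $[0,a)$, we have
$m(a)=\rmT_\mu x$. As $g=0$ on $[b,\infty)$ and $2^na\ge b$, we have
$m(2^{n+1}a)=\frac12m(2^na)$, that is, $m(2^na)=2d_n$. Therefore
\begin{equation}\label{e.tele}
 \rmT_\mu x=d_0+\dots+d_{n-1}+2d_n ,
\end{equation}
and \eqref{e.double} gives the asserted bound. Finally,
$1+\frac n2\le\frac32+\frac12\log_2(b/a)\le\frac32(1+\log(b/a))$.
\end{proof}

\begin{rems}\label{r.tp}
\begin{enumerate}[1)]
\item Comparing means over doubling intervals is a classical device. It is how
one shows that the means of a BMO function over two nested intervals differ at
most logarithmically in the ratio of the lengths \cite[Chapter VI]{Gar81}. Our
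observation is that, by \eqref{e.id}, the device applies to the tail $g$.

\item To compare with earlier proofs, use Fubini's theorem to write
\[ m(r)=\int_S\min(s/r,1)\,T(s)x\,\mu(\ud s). \]
The ramp $\min(s/a,1)$ is the function that \cite[Appendix A]{Haa11} expresses
as a single convolution $\varphi\ast\psi$. Behind \eqref{e.tele} is its
expansion into the tents $\car_{[0,r)}\ast\car_{(0,r]}$ with $r=2^ka$, and
\eqref{e.double} amounts to Haase's transference estimate for these two
indicator functions. Hartz \cite[Remark 2.7]{Har23} also sums dyadic tents,
which enter his proof as Fourier coefficients of $\mathrm{H}^1$-functions. In
the proof above the tents never have to be written down or transformed.

\item We do not claim that the constant is optimal. For power-bounded operators
on a Hilbert space and large $b/a$, the finer analysis in
\cite[Theorem 2.8]{Har23} gives a smaller one.
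\end{enumerate}
\end{rems}

\section{Peller's Theorem and its Analogues}\label{s.pel}

For $k\in\Z$ let $\varphi_k$ be the continuous function on $\R$ that vanishes
outside $(2^{k-1},2^{k+1})$, equals $1$ at $2^k$, and is affine between
consecutive powers of $2$. Put
\[ E:=\{0\},\ J:=\Z\quad\text{if } G=\R,\qquad\qquad
   E:=\{0,1\},\ J:=\{1,2,\dots\}\quad\text{if } G=\Z. \]
Then $\car_E+\sum_{k\in J}\varphi_k=1$ on $S$. For $\beta\ge0$ define
\begin{align*}
 \norm{\mu}_{\beta,p,X}&:=\norm{L_{\car_E\mu}}_{p,X}
   +\sum_{k\in J}2^{\beta\max(k,0)}\norm{L_{\varphi_k\mu}}_{p,X},\\
 \norm{\widehat\mu}_{\Be^\beta}&:=\norm{\widehat{\car_E\mu}}_\infty
   +\sum_{k\in J}2^{\beta\max(k,0)}\norm{\widehat{\varphi_k\mu}}_\infty .
\end{align*}
In the notation of \cite{Haa11}, the second expression is the norm of
$\widehat\mu$ in the Besov class $\Be^\beta_{\infty,1}(\D)$ if $G=\Z$, and in
$\Be^{0,\beta}_{\infty,1}(\C_+)$ if $G=\R$. The first is its counterpart with
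multiplier norms in place of supremum norms.

\begin{thm}\label{t.pel}
Let $T$ be a semigroup on a Banach space $X$ with
$\norm{T(s)}\le M(1+s)^\alpha$ for all $s\in S$, where $\alpha\ge0$. Let $\mu$
be a measure with $\int_S(1+s)^\alpha\abs{\mu}(\ud s)<\infty$. Then
\[ \norm{\rmT_\mu}\le2\cdot9^\alpha M^2\,\norm{\mu}_{2\alpha,p,X}
   \qquad(1\le p\le\infty). \]
If $X$ is a Hilbert space, then
$\norm{\rmT_\mu}\le2\cdot9^\alpha M^2\,\norm{\widehat\mu}_{\Be^{2\alpha}}$.
\end{thm}

\begin{proof}
By dominated convergence,
$\rmT_\mu=\rmT_{\car_E\mu}+\sum_{k\in J}\rmT_{\varphi_k\mu}$. For $k\in J$ we
apply Theorem~\ref{t.tp} with $a=2^{k-1}$ and $b=2^{k+1}$. Here $n=2$ and
$1+b\le3\cdot2^{\max(k,0)}$, so
\[ \norm{\rmT_{\varphi_k\mu}}\le
   2\cdot9^\alpha M^2\,2^{2\alpha\max(k,0)}\norm{L_{\varphi_k\mu}}_{p,X}. \]
Each point mass of $\nu:=\car_E\mu$ has modulus at most $\norm{L_\nu}_{p,X}$.
Indeed, for $G=\R$ the operator $L_\nu$ is multiplication by $\mu(\{0\})$, and
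for $G=\Z$ one tests it on a sequence with a single non-zero entry. Since
$M\ge1$, it follows that
\[ \norm{\rmT_\nu}\le(1+2^\alpha M)\norm{L_\nu}_{p,X}
   \le2\cdot9^\alpha M^2\norm{L_\nu}_{p,X}. \]
Adding these inequalities gives the first assertion. The second follows from
it by \eqref{e.planch}.
\end{proof}

\begin{rem}
For $G=\Z$ the Hilbert space assertion is Peller's theorem \cite{Pel82} in the
form of \cite[Theorem 5.1]{Haa11}. For $G=\R$ we recover
\cite[Theorems 5.3 and 5.7, Corollary 5.5]{Haa11}. Only the ratio $b/a=4$ occurs
in this deduction, so the logarithm is not needed for it, as Haase points out.
\end{rem}

\section{The $\gamma$-Bounded Case}\label{s.gamma}

\subsection{Finite Gaussian sums}

Let $(\gamma_k)_{k\in\Z}$ be independent standard complex Gaussian variables.
For a finitely supported $F:\Z\to X$ put
\[ \norm{F}_\gamma:=\Bigl(\Exp\Bigl\|\sum_k\gamma_kF(k)\Bigr\|^2\Bigr)^{1/2}. \]
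The \emph{$\gamma$-bound} $\gamma(\calT)$ of a set $\calT\subset\Lin(X)$ is the
least $c\in[0,\infty]$ such that
\[ \norm{(U_kF(k))_k}_\gamma\le c\,\norm{F}_\gamma \]
for all such $F$ and all $U_k\in\calT$, repetitions being allowed as usual.
(Real Gaussians would change $\norm{F}_\gamma$ by a factor of at most $\sqrt2$,
and hence $\gamma(\calT)$ by a factor of at most $2$.) We need two standard
facts, cf.~\cite{vN10}.

\begin{lemma}\label{l.gauss}
Let $F:\Z\to X$ be finitely supported.
\begin{enumerate}[\upshape a)]
\item If $A$ is a scalar $\Z\times\Z$ matrix with finitely many non-zero
entries, then $\norm{AF}_\gamma\le\norm{A}_{\Lin(\ell^2)}\norm{F}_\gamma$.
\item If $I\subset\Z$ is finite and $x\in X$, then
$\norm{\car_Ix}_\gamma=\abs{I}^{1/2}\norm{x}$ and
$\norm{\sum_{k\in I}F(k)}\le\abs{I}^{1/2}\norm{F}_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) We may restrict to a finite index set and assume $\norm{A}\le1$. A unitary
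matrix preserves $\norm{\cdot}_\gamma$, because its transpose preserves the
distribution of the Gaussian vector. The singular value decomposition
$A=U\diag(\cos\theta_k)V$ shows that $A$ is the mean of the two unitary
matrices $U\diag(e^{\pm i\theta_k})V$.

b) The variable $\xi:=\sum_{k\in I}\gamma_k$ satisfies $\Exp\abs{\xi}^2=\abs{I}$,
which gives the equality. For the inequality, apply Cauchy--Schwarz to
$\sum_{k\in I}F(k)=\Exp\bigl(\overline\xi\sum_k\gamma_kF(k)\bigr)$.
\end{proof}

\subsection{Transference and Peller's theorem}

The next result corresponds to \cite[Lemmas 6.8 and 6.11]{Haa11}. We prove it
in discrete time and then pass to the limit. Discretization was proposed by
Vitse \cite{Vit05} for the Hilbert space case.

\begin{thm}\label{t.gamma}
Let $T,a,b,\mu,n$ be as in Theorem~\ref{t.tp}, and suppose that
$M_\gamma(b):=\gamma\{T(s):s\in[0,b]\}$ is finite. Then
\[ \norm{\rmT_\mu}\le\Bigl(1+\frac n2\Bigr)\,M_\gamma(b)^2\,
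   \norm{\widehat\mu}_\infty . \]
\end{thm}

\begin{proof}
First let $G=\Z$. We keep the notation of the proof of Theorem~\ref{t.tp} and
put $I:=[0,\min(r,b))$. Every finite section of the matrix $(\mu(j-k))_{j,k}$
has norm at most $\norm{\widehat\mu}_\infty$ by \eqref{e.planch}. So
\eqref{e.id}, \eqref{e.diff} and Lemma~\ref{l.gauss} give
\begin{align*}
 2r\,\norm{m(r)-m(2r)}
 &=\Bigl\|\sum_{t\in I}T(t)(\mu\ast F_r)(t)\Bigr\|
  \le r^{1/2}M_\gamma(b)\,\norm{\car_I(\mu\ast F_r)}_\gamma\\
 &\le r^{1/2}M_\gamma(b)\,\norm{\widehat\mu}_\infty\norm{F_r}_\gamma
  \le r\,M_\gamma(b)^2\,\norm{\widehat\mu}_\infty .
\end{align*}
This replaces \eqref{e.double}, and the claim follows from \eqref{e.tele}.

Now let $G=\R$. We may decrease $a$ to $2^{-n}b$, which does not change $n$.
For $N\in\N$ let $h:=a/N$ and
\[ \nu(k):=\int_S\Lambda(s/h-k)\,\mu(\ud s)\quad(k\in\Z),
   \qquad\text{where }\Lambda(u):=\max(1-\abs{u},0). \]
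Then $\supp\nu\subset[N,2^nN]$. The functions
$e_k:=h^{-1/2}\car_{[kh,(k+1)h)}$ are orthonormal in $\Ell{2}(\R)$, and
$\langle\mu\ast e_k,e_j\rangle=\nu(j-k)$. Thus $L_\nu$ on $\ell^2(\Z)$ is a
compression of $L_\mu$ on $\Ell{2}(\R)$, whence
$\norm{\widehat\nu}_\infty\le\norm{\widehat\mu}_\infty$. The discrete case,
applied to the powers of $T(h)$, now gives
\[ \Bigl\|\int_S\sum_{k\ge0}\Lambda(s/h-k)\,T(kh)x\;\mu(\ud s)\Bigr\|
   \le\Bigl(1+\frac n2\Bigr)M_\gamma(b)^2\,\norm{\widehat\mu}_\infty\norm{x}. \]
The integrand is the piecewise linear interpolant of $T(\cdot)x$ with mesh $h$.
It converges to $T(\cdot)x$ uniformly on $[a,b]$ as $N\to\infty$, and the claim
follows.
\end{proof}

From this we obtain \cite[Theorems 6.7 and 6.9, Corollary 6.10]{Haa11}.

\begin{cor}
Let $T$ be a semigroup on a Banach space, let $\alpha\ge0$, and suppose that
$M:=\gamma\{(1+s)^{-\alpha}T(s):s\in S\}$ is finite. Then
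\[ \norm{\rmT_\mu}\le2\cdot9^\alpha M^2\,\norm{\widehat\mu}_{\Be^{2\alpha}} \]
for each measure $\mu$ with $\int_S(1+s)^\alpha\abs{\mu}(\ud s)<\infty$.
\end{cor}

\begin{proof}
Lemma~\ref{l.gauss}\,a) for diagonal matrices shows that
$M(b)\le M_\gamma(b)\le M(1+b)^\alpha$. Decompose $\mu$ as in the proof of
Theorem~\ref{t.pel}. Theorem~\ref{t.gamma} gives
\[ \norm{\rmT_{\varphi_k\mu}}\le2\cdot9^\alpha M^2\,2^{2\alpha\max(k,0)}
   \norm{\widehat{\varphi_k\mu}}_\infty\qquad(k\in J). \]
The point masses of $\nu=\car_E\mu$ are bounded in modulus by
$\norm{L_\nu}_{2,\C}=\norm{\widehat\nu}_\infty$, so
$\norm{\rmT_\nu}\le2\cdot9^\alpha M^2\norm{\widehat\nu}_\infty$ as before. It
remains to add these inequalities.
\end{proof}

\end{document}
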